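\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\TT}{\mathbb{S}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title{On lengths on simple groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, with no reduction to $\SL_2$ or to simply connected
groups, of Cornulier's theorem that semigroup lengths on simple algebraic
groups over local fields are bounded or proper.
\end{abstract}

\section{Introduction}

Consider a locally compact group $G$. A function $L:G\to[0,\infty[$ is a
\textit{semigroup length} if
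\begin{itemize}
\item it is bounded on each compact subset of $G$;
\item it satisfies $L(gh)\le L(g)+L(h)$ for all $g,h\in G$.
\end{itemize}
No continuity or symmetry is assumed. It is \textit{proper} if the sets
$\{L\le r\}$, for $r<\infty$, are all relatively compact.

\begin{defn}[\cite{Co}]
The group $G$ has \textit{strong Property PL} if all non-proper semigroup
lengths on $G$ are bounded.
\end{defn}

Our purpose is to reprove the following result, which is
\cite[Theorem~1.4]{Co}.

\begin{thm}[Cornulier]\label{main}
If $\GG$ is a simple linear algebraic group over a local field $\K$, then
$\GG(\K)$ has strong Property PL.
\end{thm}

Here $\K$ is any non-discrete locally compact field. By \textit{simple} we mean
almost $\K$-simple: $\GG$ is connected and semisimple, and has no connected
normal $\K$-subgroup other than $1$ and $\GG$. The characteristic, the rank
and the isogeny type are arbitrary.

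Shalom \cite{Sh} had earlier treated, in rank one, the lengths coming from
continuous affine isometric actions on Hilbert spaces. Further groups with the
same dichotomy for symmetric lengths were found by Tessera, Valette and
Ciobotaru \cite{TV}. The only earlier proof of Theorem~\ref{main} that we know
of is the original one. It treats the affine group first, and then $\SL_2(\K)$,
using bounded generation by elementary matrices. It next passes to the simply
connected cover of $\GG$. Finally, it repeats the $\SL_2$ argument along each
root, and factors the elements of a maximal split torus $S$ through the
resulting rank one subgroups.

The proof below works directly in $\GG(\K)$ and needs none of these
reductions. Mautner's contraction argument bounds a non-proper $L$ on the root
groups. For the Howe--Moore theorem and its relatives, one concludes from such
a step by generation alone, since stabilizers are subgroups \cite{BG,Ci}. The
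difficulty with lengths is that a bound on generating subgroups says nothing
about long words. We get around it by using only \textit{finitely many} words.
Write each representative $w$ of the Weyl group $W$ once and for all as a word
in the root groups and the centralizer of $S$. Conjugating this word by
$s\in S$ does not lengthen it, so $L$ is bounded on the commutators $[s,w]$.
The product of these commutators over $W$ is $s^{|W|}$, and this bounds $L$
on~$S$.

The first two of our three steps rearrange ideas from \cite{Co}: the use of the
Cartan decomposition, of contraction and of the irreducibility of $W$
(Section~4 there), and the identity \eqref{norm}, which appears there in the
proof of Lemma~1.7. Writing torus elements as commutators with Weyl group
elements is a classical device, familiar from Got\^o's theorem on compact
groups \cite{Go}. Our contribution is the third step, with Lemma~\ref{comm}.
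Only the classical structure theory stated in \S\ref{facts} is quoted.

The argument also gives the semisimple version
\cite[Proposition~1.6]{Co}, without a separate study of direct products.

\begin{prop}\label{semisimple}
Let $\GG$ be a connected semisimple group over a local field $\K$. A non-proper
semigroup length on $\GG(\K)$ is bounded on $\GG_i(\K)$ for some simple factor
$\GG_i$ with $\GG_i(\K)$ non-compact.
\end{prop}

\section{An elementary result on lengths}

Fix a semigroup length $L$ on a locally compact group $G$. Call a subset of $G$
\textit{short} if $L$ is bounded on it, and \textit{unbounded} if it is not
relatively compact. Compact sets are short, and so are finite unions and finite
products of short sets. We write $[s,g]=sgs^{-1}g^{-1}$.

\begin{lem}\label{comm}
Let $S$ be a subgroup of $G$. Assume that $G$ is generated by the centralizer
of $S$ together with a family of short subgroups normalized by $S$. Then
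$\{[s,g]:s\in S\}$ is short for each $g\in G$.
\end{lem}

\begin{proof}
Write $g=x_1\cdots x_n$, where each $x_i$ centralizes $S$ or lies in one of the
given short subgroups. Then
$$[s,g]=(sx_1s^{-1})\cdots(sx_ns^{-1})\,g^{-1}.$$
As $s$ varies in $S$, each factor is constant or stays in a fixed short
subgroup.
\end{proof}

\section{Lengths on simple groups}

\subsection{Classical facts}\label{facts}

Let $\GG$ be a connected semisimple $\K$-group and $\TT$ a maximal $\K$-split
torus. Put $G=\GG(\K)$ and $S=\TT(\K)\simeq(\K^*)^d$. Let $Z$ and $N$ be the
centralizer and the normalizer of $\TT$ in $G$, and let $W=N/Z$. Let $X$ be the
character group of $\TT$ tensored with $\R$; the function $\log|\chi|:S\to\R$
is defined for all $\chi\in X$ by linearity. For a relative root $\alpha\in X$,
let $U_\alpha$ be the group of $\K$-points of the corresponding root group.

\begin{itemize}
\item[(a)] \textit{We have $G=CSC$ for some compact subset $C$.}

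This is the Cartan decomposition. For Archimedean $\K$, see
\cite[Chap.~IX, \S1]{He} ($G$ has finitely many components). Otherwise
$G=KZK$ with $K$ compact \cite[4.4.3]{BrT}, \cite[3.3.3]{Ti}, and $Z/S$ is
compact, being the group of $\K$-points of an anisotropic reductive
group~\cite{Pr}.

\item[(b)] \textit{The subgroups $Z$ and $U_\alpha$ generate $G$}
\cite[6.1.3\,c)]{BrT}.

\item[(c)] \textit{The torus $S$ normalizes $U_\alpha$, and for each
$u\in U_\alpha$ we have $sus^{-1}\to1$ as $s\in S$ and $|\alpha(s)|\to0$.}

Indeed, over a finite extension of $\K$, the element $u$ is a product of
absolute root elements $x_\beta(t)$ with $\beta|_{\TT}\in\{\alpha,2\alpha\}$
\cite[21.9]{Bo}, and $sx_\beta(t)s^{-1}=x_\beta(\beta(s)t)$.

\item[(d)] \textit{The relative roots span $X$. The group $W$ is finite and
fixes no non-zero vector of $X$. If $\GG$ is simple, then $X$ has no
$W$-invariant subspace other than $0$ and $X$.}

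The relative roots form a root system in $X$ with Weyl group $W$, irreducible
when $\GG$ is simple and $d\ge 1$ \cite[\S5]{BoT}; see
\cite[Chap.~VI, \S1.2]{Bk} for the action of the Weyl group.
\end{itemize}

Let $m=|W|$, and choose a set $F\subset N$ of representatives of $W$ with
$1\in F$. The sum of the $W$-translates of a character is $W$-fixed, hence zero
by~(d). Since characters separate the points of $S$, this means that
\begin{equation}\label{norm}
\prod_{w\in F}wsw^{-1}=1\qquad\text{for all }s\in S.
\end{equation}

\subsection{Proof of Theorem \ref{main}}

Let $\GG$ be simple, and let $L$ be a non-proper semigroup length on $G$. Thus
some unbounded subset $Y\subset G$ is short.

\medskip
\noindent\textbf{Step 1.} \textit{There is an unbounded short subset
$A\subset S$, stable under $W$ and under inversion.}

The set $A_0=S\cap C^{-1}YC^{-1}$ is short, and it is unbounded because
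$Y\subset CA_0C$ by~(a). The $W$-stable set $A_1=\bigcup_{w\in F}wA_0w^{-1}$ is
short as well. By \eqref{norm}, the inverse of an element of $A_1$ is a product
of $m-1$ elements of $A_1$. So we can take $A=A_1\cup A_1^{-1}$.

\medskip
\noindent\textbf{Step 2.} \textit{Each root group $U_\alpha$ is short.}

The $\chi\in X$ such that $\log|\chi|$ is bounded on $A$ form a $W$-invariant
subspace. It is not $X$, since $A$ is unbounded in $(\K^*)^d$, so it is $0$
by~(d). Hence $\log|\alpha|$ is unbounded on $A=A^{-1}$, which gives
$\inf_A|\alpha|=0$. Let $V$ be a compact neighborhood of $1$ in $G$. By~(c),
each $u\in U_\alpha$ satisfies $aua^{-1}\in V$ for some $a\in A$. Therefore
$U_\alpha$ lies in the short set $AVA$.

\medskip
\noindent\textbf{Step 3.} \textit{The group $G$ is short.}

By (b), (c) and Step~2, Lemma~\ref{comm} applies, so $\{[s,w]:s\in S\}$ is
short for each $w\in F$. As $S$ is abelian, \eqref{norm} gives
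$$\prod_{w\in F}[s,w]=\prod_{w\in F}s\,(wsw^{-1})^{-1}=s^m .$$
So $P=\{s^m:s\in S\}$ is short. Fix $\pi\in\K$ with $0<|\pi|<1$. Every element
of $\K^*$ is a power of $\pi^m$ times an element of the compact set
$\{|\pi|^m\le|t|\le1\}$, so $S=PC'$ with $C'$ compact. Thus $G=CPC'C$ is short,
that is, $L$ is bounded.\qed

\section{Semisimple groups}

\begin{proof}[Proof of Proposition \ref{semisimple}]
Step~1 did not use simplicity, so it provides a set $A$ as before. Since the
roots span $X$, the function $\log|\alpha|$ is unbounded on $A$ for at least
one root $\alpha$. For this root, the end of Step~2 shows that $U_\alpha$ is
short. Now $U_\alpha$ is a closed non-compact subgroup of $\GG_i(\K)$, where
$\GG_i$ is the simple factor to which $\alpha$ belongs. The restriction of the
length to $\GG_i(\K)$ is therefore not proper, and Theorem~\ref{main} shows
that it is bounded.
\end{proof}

\end{document}
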